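\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\DeclareMathOperator{\cc}{cc}
\DeclareMathOperator{\pc}{pc}

\title{Exact Thresholds for Same-Color Cycle Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for all positive integers $p$ and $q$, the orders $n$ for which every red--blue coloring of $K_n$ has a vertex cover by at most $p$ red cycles or by at most $q$ blue cycles. The condition is $n\le pq+1$, except that it is $n\le pq$ when $\min\{p,q\}=2$. Hence the worst-case size of a same-color cycle cover is exactly $\lceil\sqrt{n-1}\rceil$ for every $n\ge2$ other than $5$. The result also implies a product form of the Erd\H{o}s--Gy\'arf\'as conjecture on path covers. For $r$ colors, we show that the worst-case size of a cover by monochromatic cycles that omits a color is $n^{1/r}+O_r(1)$.
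\end{abstract}

\maketitle

\section{Introduction}

Gerencs\'er and Gy\'arf\'as~\cite{GG} observed in 1967 that the vertices of a red--blue complete graph split into a red path and a blue path. The corresponding statement for cycles, conjectured by Lehel, is a theorem of Bessy and Thomass\'e~\cite{BT}. Throughout, single vertices and single edges count as cycles, and a single vertex may be assigned any color. A \emph{cover} is a family of subgraphs, possibly intersecting, that together contain every vertex.

Many more pieces are needed when they must all have the same color. Erd\H{o}s and Gy\'arf\'as~\cite{EG} proved that $2\sqrt n$ paths of one color cover a red--blue $K_n$, and conjectured that $\sqrt n$ suffice. This was confirmed for large $n$ by Pokrovskiy, Versteegen, and Williams~\cite{PVW}, and for all $n$ by Chen and Chen~\cite{CC}. For cycles, Eugster and Mousset~\cite{EM} obtained the order $\Theta(\sqrt n)$. The best previous bound we know of is the following.

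\begin{theorem}[Liu, Teodomiro, and Yang~\cite{LTY}]\label{thm:LTY}
Every red--blue $K_n$ can be covered by at most $\ceil{\sqrt n}$ cycles of one color. This bound is attained whenever $n+1$ is a square.
\end{theorem}

We solve the more general problem in which each color has its own allowance of cycles. For odd $n\ge5$, let $H_n$ be the graph obtained from $K_{n-2}$ by attaching pendant edges at two distinct vertices. Call a coloring of $K_n$ \emph{$(p,q)$-exceptional} if $n=pq+1$ and either $q=2\le p$ and the blue graph is $H_n$, or $p=2\le q$ and the red graph is $H_n$.

\begin{theorem}\label{thm:main}
Let $p,q\ge1$ and $n\le pq+1$. Every red--blue coloring of $K_n$ that is not $(p,q)$-exceptional has a cover by at most $p$ red cycles or a cover by at most $q$ blue cycles.
\end{theorem}

Two examples show that neither hypothesis can be weakened. First let $n\ge pq+2$, and partition the vertices as $\{x\}\cup A\cup B$ with $|B|=q$. Color an edge red if it meets $B$ and avoids $x$, and blue otherwise. A blue cycle through $v\in B$ lies inside $\{v,x\}$, so a blue cover needs $q+1$ cycles. In red, $x$ is isolated and a cycle contains at most $q$ vertices of $A$. As $|A|>(p-1)q$, a red cover needs $p+1$ cycles.

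Next let the blue graph be $H_{2p+1}$, with leaves $v_1,v_2$ attached at $x_1,x_2$. A blue cover needs three cycles. In red, $x_1$ and $x_2$ have degree one, and covering them takes two cycles that miss the other $2p-3$ vertices of the blue clique. Those vertices have only $v_1,v_2$ as red neighbors, so they need $p-1$ further cycles. Thus exceptional colorings have neither cover.

Let $f(n)$ be the least $k$ such that every red--blue $K_n$ has a cover by at most $k$ cycles of one color. Write $\cc(G)$ and $\pc(G)$ for the least number of cycles and of paths, respectively, in a cover of a graph $G$.

\begin{corollary}\label{cor:cycles}
We have $f(5)=3$, and $f(n)=\ceil{\sqrt{n-1}}$ for every other $n\ge2$. Moreover, if $G$ has $n\ge2$ vertices and neither $G$ nor $\overline G$ is $H_n$, then
\[
(\cc(G)-1)(\cc(\overline G)-1)\le n-2 .
\]
\end{corollary}

On the diagonal, this lowers the bound of Theorem~\ref{thm:LTY} by one when $n=k^2+1\ne5$, and shows that it is exact for all other $n$. The orders $k^2+1$ are the ones needed to deduce the path theorem of \cite{PVW,CC} from the cycle theorem. The off-diagonal statement gives the following stronger form of that theorem.

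\begin{corollary}\label{cor:paths}
Every graph $G$ on $n$ vertices satisfies $\pc(G)\pc(\overline G)\le n$.
\end{corollary}

Eugster and Mousset~\cite{EM} also considered $r$-colorings and covers that use at most $s$ colors. They found the order of magnitude for all $s<r$, which is $\Theta(n^{1/r})$ for $s=r-1$, and asked for the multiplicative constants. We settle the case $s=r-1$ up to an additive constant. The constants for $s<r-1$ are not treated here.

\begin{theorem}\label{thm:multi}
For every $r\ge2$ there is $C_r$ such that every $r$-edge-colored $K_n$ has a cover by at most $n^{1/r}+C_r$ monochromatic cycles using at most $r-1$ colors in total. For every $n$, some coloring requires more than $n^{1/r}-2$ cycles.
\end{theorem}

We now outline the proof of Theorem~\ref{thm:main}. As in \cite{LTY}, we take a longest monochromatic cycle in a minimum counterexample, say a blue one, and use the red cliques formed by successors of blue neighborhoods. There are three further ingredients. A lemma on cycles through prescribed vertices yields $q-1$ outside vertices of small total blue degree. Using predecessors together with successors, we build one red cycle that covers a surplus of vertices. Finally, the induction hypothesis shows that many vertices always remain uncovered, so red cycles can be added until the surplus gives a contradiction. This argument is uniform for $q\ge3$. The case $q=2$, where the exceptional colorings arise, is in Appendix~\ref{app:two}. Theorem~\ref{thm:multi} is proved independently in Section~\ref{sec:multi}.

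\section{Cycle tools}

We use four published results.

\begin{theorem}[Faudree, Lesniak, and Schiermeyer~\cite{FLS}]\label{thm:FLS}
For $n\ge6$, every red--blue $K_n$ has a monochromatic cycle of length at least $2n/3$.
\end{theorem}

\begin{theorem}[Moon and Moser~\cite{MM}]\label{thm:MM}
A bipartite graph with both classes of size $m\ge2$ is Hamiltonian if $d(a)+d(b)\ge m+1$ for all nonadjacent $a,b$ in different classes.
\end{theorem}

\begin{theorem}[P\'osa~\cite{Posa}]\label{thm:Posa}
The vertices of a graph with independence number $\alpha$ can be partitioned into at most $\alpha$ cycles.
\end{theorem}

\begin{theorem}[Erd\H{o}s and Gallai~\cite{EGal}]\label{thm:EGal}
For $c\ge2$, a graph on $N$ vertices with no cycle longer than $c$ has at most $c(N-1)/2$ edges.
\end{theorem}

The case $k=2$ of the next lemma is used in \cite[Lemma~3.1]{LTY}.

\begin{lemma}\label{lem:attach}
Let $C$ be a cycle of length $\ell\ge3$ in a graph, and let $y_1,\dots,y_k$ be vertices outside $C$, each with at least $k$ neighbors on $C$. Then some cycle contains $y_1,\dots,y_k$.
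\end{lemma}

\begin{proof}
We begin with a statement about paths. If each of $j$ vertices outside a path $P$ has at least $j+1$ neighbors on $P$, then some path with the same ends as $P$ contains these $j$ vertices and otherwise uses only vertices of $P$. This is trivial for $j=0$. For $j\ge1$, follow $P$ to the first vertex $z$ at which one of the $j$ vertices, say $y$, has its second neighbor, and let $z'$ be its first neighbor. Replace the segment from $z'$ to $z$ by $z'yz$. Each of the other $j-1$ vertices has at least $j$ neighbors on the part of $P$ starting at $z$, so induction applies to that part.

The lemma is trivial for $k=1$, so let $k\ge2$. Choose a shortest arc of $C$ whose two ends are adjacent to a common $y_i$. Say that $i=1$ and that the arc is $x_\ell x_1\cdots x_m$, where $C=x_1\cdots x_\ell x_1$. Let $t$ be least such that one of $y_2,\dots,y_k$, say $y_2$, has two neighbors $x_u,x_t$ with $u<t$. The choice of the arc gives $m<t$.

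Each of $y_3,\dots,y_k$ has at least $k-1$ neighbors on $x_t\cdots x_\ell$, so the statement above gives an $x_t$--$x_\ell$ path through all of them. Close it by $x_\ell y_1x_m$, the subpath of $x_1\cdots x_{t-1}$ from $x_m$ to $x_u$, and $x_uy_2x_t$.
\end{proof}

\section{Minimum-counterexample structure}\label{sec:min}

Suppose that Theorem~\ref{thm:main} fails, and fix a counterexample with $p+q$ minimum. If $p=1$, then either all edges are red, or a blue edge and $n-2$ singletons form a cover of size at most $q$. Hence $p\ge2$, and likewise $q\ge2$.

Suppose that $n\le5$. Neither color has a cover by two cycles, so Theorem~\ref{thm:Posa} gives a triangle of each color. Thus $n=5$, and the triangles are a blue $vab$ and a red $vcd$. There is no monochromatic $4$-cycle, so each of $c,d$ has at most one blue neighbor in $\{a,b\}$, and each of $a,b$ has at least one in $\{c,d\}$. The blue graph is therefore $H_5$. This coloring is exceptional if $p=q=2$, and it has a cover by three cycles in each color. Hence $n\ge6$.

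Let $C$ be a longest monochromatic cycle. By symmetry we may assume it is blue. Put
\[
X=V(C),\qquad Y=V(K_n)\setminus X,\qquad \ell=|X|,\qquad w=|Y|.
\]
The set $Y$ cannot be covered by $q-1$ blue cycles. With Theorem~\ref{thm:FLS} and $3q\le3w\le n\le pq+1$, this gives
\begin{equation}\label{eq:basic}
w\ge q,\qquad \ell\ge2w,\qquad p\ge3 .
\end{equation}

Orient $C$, and write $x^+$ and $x^-$ for the successor and predecessor of $x$. We use the same notation for sets. For $y\in Y$, let $U_y$ be the set of blue neighbors of $y$ in $X$, and put $d(y)=|U_y|$. Order $Y=\{y_1,\dots,y_w\}$ so that $d(y_1)\le\dots\le d(y_w)$, and put $\mu=d(y_w)$. If $\mu=2$, break ties so that the two vertices of $U_{y_w}$ are as far apart on $C$ as possible.

Parts (i)--(iii) of the next lemma are the standard exchange arguments; compare \cite[Lemma~3.3]{LTY}.

\begin{lemma}\label{lem:succ}
Let $y,y'\in Y$ be distinct.
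\begin{enumerate}[label=(\roman*)]
\item $U_y$ has no two consecutive vertices. If $yy'$ is blue, the same holds for $U_y\cup U_{y'}$.
\item $U_y^+\cup\{y\}$ and $U_y^-\cup\{y\}$ are red cliques.
\item $y'$ has at most one blue neighbor in each of $U_y^+$ and $U_y^-$.
\item $y$ and $y'$ have at least $\ceil{\ell/2}-1$ common red neighbors in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) failed, we could insert $y$, $y'$, or the edge $yy'$ into $C$. For distinct $a,b\in U_y$, deleting $aa^+$ and $bb^+$ from $C$ and adding $ayb$ gives a blue $a^+$--$b^+$ path through $X\cup\{y\}$. It cannot be closed by a blue edge or through $y'$. With (i), this proves (ii) and (iii) for successors. Reversing $C$ gives them for predecessors.

Put $U=U_y\cup U_{y'}$. By (i) and (iii), $|U\cap U^+|\le2$. Hence $2|U|-2\le\ell$, which is (iv).
\end{proof}

In particular $\mu\le\floor{\ell/2}$. Put $e_i=\max\{1,d(y_i)\}$.

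\begin{lemma}\label{lem:low}
We have $e_1+\dots+e_{q-1}\le w-1$. If $q\ge3$ and $e_1\ge2$, then also $e_1+e_3\le w-1$.
\end{lemma}

\begin{proof}
Put $i_1=1$, and put $i_{j+1}=i_j+e_{i_j}$ as long as $i_j\le w$. By Lemma~\ref{lem:attach}, the vertices $y_i$ with $i_j\le i<i_{j+1}$ lie on one blue cycle. Since $q-1$ blue cycles do not cover $Y$, the index $i_q$ is defined and at most $w$. Thus $\sum_{j<q}e_{i_j}\le w-1$. Both claims follow, because $i_j\ge j$, and $i_2\ge3$ when $e_1\ge2$.
\end{proof}

\begin{lemma}\label{lem:surplus}
Assume $2\le\mu<\ell/2$ and $1\le b\le\mu$. Put $y=y_w$, and let $v,v'\in Y\setminus\{y\}$, possibly equal. Assume that $d(v)\le1$ or $\ell\ge7$. Then there is one of the following:
\begin{enumerate}[label=(\alph*)]
\item a red $y$--$v$ path with $b+1$ inner vertices;
\item a red $y$--$v$ path and a red $v'$--$y$ path with disjoint interiors and $b+2$ inner vertices in total.
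\end{enumerate}
In both cases all inner vertices lie in $X\setminus U_y$.
\end{lemma}

\begin{proof}
Write $U=U_y$. By Lemma~\ref{lem:succ}, any subset of $U^+$ or of $U^-$ with at least two vertices is the interior of a red path from $y$ to any other prescribed vertex of $Y$. This gives (a) when $b<\mu$, so let $b=\mu$.

Put $A=U^-\setminus U^+$. If $A$ were empty, $U$ would be invariant under a shift by two along $C$, contrary to $\mu<\ell/2$. If $|A|\ge2$, then $U^+$ and two vertices of $A$ give (b).

Let $A=\{a\}$, and choose $c\in U^+\cap U^-$. The path $yac$ is red. If $v$ has a red neighbor in $U^+\setminus\{c\}$, continue through the rest of $U^+$ to $v$, obtaining (a). Otherwise $\mu=2$, $U=\{c^-,c^+\}$, $a=c^{--}$, and $vc^{++}$ is blue. If $va$ is red, then $y\,c^{++}\,c\,a\,v$ gives (a). If $va$ is blue, then $U_v=\{c^{--},c^{++}\}$, and so $\ell\ge7$. These two vertices are at distance at least three on $C$, which contradicts the choice of $y_w$.
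\end{proof}

The next lemma extends the deletion argument of \cite[Lemma~3.1]{PVW} and \cite[Lemma~3.2]{LTY} to unequal allowances.

\begin{lemma}\label{lem:remainder}
Assume $q\ge3$ and $1\le t\le p-1$. If $p-t$ red cycles cover $Y$ and leave exactly the set $Z\subseteq X$ uncovered, then $|Z|+w\ge t(q-1)+2$.
\end{lemma}

\begin{proof}
Suppose not. The set $Z$ cannot be covered by $t$ red cycles, and $Y$ cannot be covered by $q-1$ blue cycles. By minimality, the coloring induced on $Y\cup Z$ is $(t,q-1)$-exceptional.

First suppose that its blue graph is $H_{2t+1}$, with leaves $v_1,v_2$ attached at $x_1,x_2$. Call the other $2t-3$ vertices ordinary. Any one or two ordinary vertices lie on a red cycle with $v_1$ and $v_2$. Since $w\ge3$, the set $Y$ contains an ordinary vertex or some $x_i$. In the first case, $t-2$ such cycles and the red edges $x_1v_2$, $x_2v_1$ cover $Z$. In the second, $t-1$ such cycles and the singleton $x_{3-i}$ cover $Z$. Both are impossible.

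Now suppose that $t=2$ and the red graph is $H_{2q-1}$. If a leaf lies in $Y$, the red clique and the other leaf give two red cycles covering $Z$. So both leaves lie in $Z$, and all but at most two vertices of $Y$ are blue to both. Lemma~\ref{lem:low} gives $w-1\ge2(q-1)-2$. Hence $|Z|=2q-1-w\le2$, and two singletons cover $Z$, a contradiction.
\end{proof}

\section{Proof of the main theorem}

In the first two subsections we assume $q\ge3$. Given a cyclic order on some vertices of $Y$, call each consecutive pair a \emph{slot}. To \emph{fill} a slot is to join its two vertices by a red path with interior in $X$. Filling all slots with disjoint interiors produces a red cycle.

\subsection{The first red cycle}

We first dispose of the nearly complete case, as in \cite[Lemma~2.7]{LTY}.

\begin{lemma}\label{lem:mu}
We have $\mu\ge2$.
\end{lemma}

\begin{proof}
Otherwise there are at most $w$ blue edges between $X$ and $Y$. Since $w\ge3$, there is $x_0\in X$ such that every other vertex of $X$ has at least two red neighbors in $Y$. We have $w\le\ell-1\le pq-w\le(p-1)w$, so $X\setminus\{x_0\}$ is a union of at most $p-1$ sets of size $w$. By Theorem~\ref{thm:MM}, each of them spans a red cycle together with $Y$. Adding the singleton $x_0$ gives a red cover of size at most $p$.
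\end{proof}

\begin{proposition}\label{prop:first}
Some red cycle contains $Y$ and at least
\[
m=\min\{w+\mu,\ \ceil{\ell/2}+1\}
\]
vertices of $X$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:low} and \eqref{eq:basic},
\begin{equation}\label{eq:pair}
|U_{y_1}\cup U_{y_2}|\le w-1\le\floor{\ell/2}-1 .
\end{equation}

\smallskip
\noindent\emph{Case $\mu<\floor{\ell/2}$.}
We have $|U_{y_1}\cup U_{y_3}|\le\floor{\ell/2}$. Indeed, this union has size at most $\mu+1$ if $e_1=1$, and at most $w-1$ otherwise, by Lemma~\ref{lem:low}.

Order $Y$ cyclically as $y_2,y_1,y_3,\dots,y_w$, and put $b=m-w$, so that $1\le b\le\mu$. Apply Lemma~\ref{lem:surplus} with $v=y_2$ and with $v'$ the other neighbor of $y_w$ in this order. Its hypothesis holds, because $\ell\le6$ forces $w=3$ and then $d(y_2)\le1$. This fills one or two slots at $y_w$, and the number of vertices of $X$ used exceeds the number of filled slots by $b$.

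Fill each remaining slot with one unused common red neighbor. Treat $y_1y_2$ last and $y_1y_3$, if it is still open, second to last. In total $w+b=m$ vertices of $X$ will be used. The last slot has at least $\ceil{\ell/2}+1\ge m$ candidates by \eqref{eq:pair}, and the one before it has at least $\ceil{\ell/2}\ge m-1$. Every earlier slot has at least $m-2$ candidates by Lemma~\ref{lem:succ}(iv). So an unused candidate is always available.

\smallskip
\noindent\emph{Case $\mu=\floor{\ell/2}$.}
Put $U=U_{y_w}$ and $T=X\setminus U$, so that $|T|=\ceil{\ell/2}\ge w$. If $\ell$ is even, then $T=U^+$. If $\ell$ is odd, then $T$ contains exactly one consecutive pair $a,a^+$, and $U^+=T\setminus\{a^+\}$ and $U^-=T\setminus\{a\}$. By Lemma~\ref{lem:succ}, all edges inside $T$ are red, except for $aa^+$ in the odd case. The same lemma shows that every vertex of $Y$ has at most one blue neighbor in $T$.

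There is a red $y_1$--$y_2$ path with interior $T$. For even $\ell$ this is clear, as $|T|\ge3$. For odd $\ell$, the vertex $y_1$ is red to $a$ or $a^+$. Since $|T|\ge4$, that vertex is joined to every other vertex of $T$ by a red Hamilton path of $T$, and we may end at a red neighbor of $y_2$.

By \eqref{eq:pair}, $y_1$ and $y_2$ have a common red neighbor in $U$. It closes the path into a red cycle with $\ceil{\ell/2}+1$ vertices of $X$, having at least $w-1$ edges inside $T$. Insert $y_3,\dots,y_w$ in turn into distinct such edges. For $y_i$ with $i<w$, at most $(i-3)+2<w-1$ edges are already used or meet a blue neighbor of $y_i$. The last vertex $y_w$ is red to all of $T$, so it can use any remaining edge.
\end{proof}

\subsection{The uniform range \texorpdfstring{$q\ge3$}{q >= 3}}

\begin{proposition}\label{prop:large}
No minimum counterexample has $q\ge3$.
\end{proposition}

\begin{proof}
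Lemma~\ref{lem:remainder}, applied to the cycle of Proposition~\ref{prop:first}, gives $n-m\ge(p-1)(q-1)+2$. Since $n\le pq+1$, we obtain $m\le p+q-2$. Also
\[
(p-1)(q-1)=2(p+q-4)+(p-3)(q-3)\ge2m-4 .
\]
Thus $3m-2\le n\le3\ell/2$, which excludes $m=\ceil{\ell/2}+1$. Hence $m=w+\mu$.

Put $s=w-q$. Let $i\le p-1$ be largest such that $i$ red cycles cover $Y$ and at least $iq+s+\mu$ vertices of $X$. We have just shown that $i=1$ qualifies. Put $t=p-i$, and let $Z$ be the uncovered set. By Lemma~\ref{lem:remainder},
\[
t(q-1)+2\le|Z|+w\le tq+1-s-\mu .
\]
So $t\ge s+\mu+1\ge3$. Substituting this into the first inequality, and using $\mu\ge2$ and $q\ge3$, we get
\begin{equation}\label{eq:Z}
|Z|\ge\mu(q-1)+s(q-2)+1\ge\max\{\mu+s+3,\ q+s+2\}.
\end{equation}

Lemma~\ref{lem:low} says that $\sum_{j<q}(e_j-1)\le s$. Therefore $d(y_j)\le s+1$ and $d(y_j)+d(y_{j'})\le s+2$ for distinct $j,j'<q$. Order $y_1,\dots,y_q$ cyclically. By \eqref{eq:Z}, each of the two slots at $y_q$ has at least two common red neighbors in $Z$, and every other slot has at least $q$. Filling the slots at $y_q$ first, we obtain a red cycle with $q$ vertices of $Z$. As $i+1\le p-1$, this contradicts the choice of $i$.
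\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Section~\ref{sec:min} shows that a minimum counterexample has $q\ge2$. Proposition~\ref{prop:large} excludes $q\ge3$, and Proposition~\ref{prop:two} excludes $q=2$.
\end{proof}

\subsection{The corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:cycles}]
Put $k=\ceil{\sqrt{n-1}}$, so that $(k-1)^2+2\le n\le k^2+1$. Theorem~\ref{thm:main} with $p=q=k$ gives $f(n)\le k$ unless $n=5$. For $k\ge2$, the first example of the introduction with $p=q=k-1$ gives $f(n)\ge k$. The graph $H_5$ and Theorem~\ref{thm:main} with $p=q=3$ give $f(5)=3$.

If the product inequality failed, then $p=\cc(G)-1$ and $q=\cc(\overline G)-1$ would be positive with $n\le pq+1$. This contradicts Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:paths}]
Form $G'$ from $G$ by adding a vertex $x$ adjacent to all of $V(G)$, and then an isolated vertex $y$. In a cycle cover of $G'$, one cycle is the singleton $y$. Each other cycle, after deleting $x$, is empty or is spanned by a path of $G$. Thus $\cc(G')\ge\pc(G)+1$.

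In $\overline{G'}$, the only neighbor of $x$ is $y$, so a cycle through $x$ misses $V(G)$. Deleting $y$ from the other cycles gives $\cc(\overline{G'})\ge\pc(\overline G)+1$. No graph $H_j$ and no complement of one has an isolated vertex. Hence Corollary~\ref{cor:cycles} applies to $G'$ and gives $\pc(G)\pc(\overline G)\le(n+2)-2$.
\end{proof}

\section{Covers that omit one of \texorpdfstring{$r$}{r} colors}\label{sec:multi}

Fix an $r$-edge-coloring of $K_n$. In this section implied constants depend only on $r$, and $L=40r$. A monochromatic cycle is \emph{$i$-free} if it has no edge of color $i$. For a nonempty set $A$, let $g_i(A)\ge1$ be the largest number of vertices of $A$ on one $i$-free cycle. As in \cite{EM}, the starting point is that sets which are hard to cover without different colors must have very different sizes.

\subsection{Two covering lemmas}

\begin{lemma}\label{lem:dense}
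Let $A\ne\varnothing$ and $W$ be vertex sets, and put $g=g_i(A)$. Some cycle of color $i$ contains at least $\min\{|A|,|W|\}-Lg$ vertices of $W$. Consequently, if $|A|\ge2Lg$, then at most $2|W|/|A|+1$ cycles of color $i$ cover all but at most $Lg$ vertices of $W$.
\end{lemma}

\begin{proof}
Pass to subsets so that $|A|=|W|$, keeping the value of $g$. By splitting $A\cap W$ in half, we find disjoint sets $P,Q$ of equal size $m$ such that $Q\subseteq A$ and $P\cup Q$ misses at most one vertex of $W$. Put $D=8rg$. If $m\le2D+1$, then $|W|\le Lg$ and there is nothing to prove. So let $m\ge2D+2$.

Between $P$ and $Q$, no color other than $i$ has a cycle longer than $2g$. By Theorem~\ref{thm:EGal}, these colors have at most $2rgm$ edges there in total. Hence at most $D$ vertices on each side meet more than $m/4$ of these edges. Delete $D$ vertices from each side, including all such vertices. The sides now have size $m'\ge m/2+1$, and all degrees in color $i$ are at least $m'-m/4$. Theorem~\ref{thm:MM} gives a cycle of color $i$ that misses at most $2D+1\le Lg$ vertices of $W$.

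For the second statement, apply the first repeatedly. Each cycle covers at least $|A|/2$ new vertices while at least $|A|$ remain. After that, one more cycle suffices.
\end{proof}

The auxiliary graph in the next proof is a device of Erd\H{o}s, Gy\'arf\'as, and Pyber~\cite{EGP}.

\begin{lemma}\label{lem:absorb}
Let $i\ne j$, let $W\ne\varnothing$, and let $|A|\ge34r^2|W|$. Then all but at most $g_j(A)$ vertices of $W$ can be covered by at most $8r^2$ cycles that are $i$-free.
\end{lemma}

\begin{proof}
Put $A'=A\setminus W$ and $a=|A'|\ge33r^2|W|$. Let $W_i$ consist of the vertices of $W$ with at least $3a/4$ edges of color $i$ to $A'$. Any two of them have at least $a/2\ge|W|$ common neighbors in $A'$ in color $i$. So some cycle of color $i$ contains $|W_i|$ vertices of $A$, and $|W_i|\le g_j(A)$.

Partition $W\setminus W_i$ into sets $W_c$, $c\ne i$, such that every vertex of $W_c$ has at least $a/(4r)$ edges of color $c$ to $A'$. Join two vertices of $W_c$ if they have at least $|W|$ common neighbors in $A'$ in color $c$. An independent set of size $8r$ would have at least $2a-\binom{8r}{2}|W|>a$ neighbors in $A'$, which is impossible. By Theorem~\ref{thm:Posa}, fewer than $8r$ cycles of this auxiliary graph cover $W_c$. Choosing distinct common neighbors along each of them turns it into a cycle of color $c$.
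\end{proof}

\subsection{Proof of Theorem~\ref{thm:multi}}

For the lower bound we use the layered coloring of \cite{EM}. Put $u=\floor{n^{1/r}}-1$; we may assume $u\ge1$. Since $u+\dots+u^r\le n$, we can partition the vertices into $V_1,\dots,V_r$ with $|V_j|=u^j$ for $j<r$ and $|V_r|\ge u^r$. For $i\le j$, give color $i$ to the edges between $V_i$ and $V_j$. A $j$-free cycle has at most $u^{j-1}$ vertices in $V_j$. So a cover omitting color $j$ has at least $u>n^{1/r}-2$ members.

For the upper bound, let $n$ be large and put $k=n^{1/r}$. Let $k_i$ be the least size of a cover by $i$-free cycles. We may assume that $k_i\ge k$ for all $i$.

\smallskip
\noindent\emph{The hardest sets.}
Choose $A_i$ maximizing $|A_i|/g_i(A_i)$, and put
\[
a_i=|A_i|,\qquad G_i=g_i(A_i),\qquad h_i=a_i/G_i,\qquad h=\min_i h_i .
\]
Every set $W$ has at least $|W|/h_i$ vertices on some $i$-free cycle. Greedy covering gives $k\le k_i\le h_i\ln n+1$. Hence $k/h=O(\ln n)$, and we may assume $h\ge K:=34r^2L$.

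Number the colors so that $a_1\le\dots\le a_r$, and put $a_0=1$ and $G_{r+1}=n$. For $1\le j<r$, Lemma~\ref{lem:dense} gives a cycle of color $j$ with at least $a_j/2$ vertices in $A_{j+1}$. Thus $G_{j+1}/a_j\ge1/2$, and this also holds for $j=0$ and $j=r$. The product of these $r+1$ ratios is $n/(h_1\cdots h_r)$. Therefore
\begin{equation}\label{eq:gaps}
1/2\le G_{j+1}/a_j\le\rho:=(2k/h)^r\qquad(0\le j\le r).
\end{equation}
Note that $\rho=O(\ln^r n)=o(k)$.

By Lemma~\ref{lem:dense} and \eqref{eq:gaps}, for $1\le j\le r$ we can reduce a set of at most $LG_{j+1}$ uncovered vertices to at most $LG_j$ vertices using $O(\rho)$ cycles of color $j$. A set of at most $LG_1$ vertices takes $O(\rho)$ singletons. Using the colors above $i$ in decreasing order, and similarly the colors below $i$, we obtain:
\begin{enumerate}[label=(\alph*)]
\item all but at most $LG_{i+1}$ vertices of $K_n$ can be covered by $O(\rho)$ cycles that are $i$-free;
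\item any set $W$ can be covered by $2|W|/a_{i-1}+O(\rho)$ cycles that are $i$-free.
\end{enumerate}

\smallskip
\noindent\emph{The gaps are bounded.}
Take $i$ with $h_i=h$. By \eqref{eq:gaps},
\[
\frac{LG_{i+1}}{ha_{i-1}}=L\cdot\frac{G_{i+1}}{a_i}\cdot\frac{G_i}{a_{i-1}}\le L\rho^2 .
\]
Apply (a), then cover greedily until at most $ha_{i-1}$ vertices remain, and then apply (b). This gives
\[
k\le k_i\le h\ln(L\rho^2)+2h+O(\rho).
\]
Since $\rho=o(k)$, we get $k/h\le2\ln L+4r\ln(2k/h)+4$ for large $n$. So $k/h=O(1)$ and $\rho=O(1)$.

\smallskip
\noindent\emph{The final count.}
For $1\le i\le r$, let $\gamma_i$ be the minimum of $g_i(A)$ over all sets $A$ of size $KG_i$. Such sets exist, since $KG_i\le a_i$. Put $\gamma_{r+1}=n$.

Fix $i$. We can cover all but at most $\gamma_{i+1}$ vertices by $O(1)$ cycles that are $i$-free. This is trivial for $i=r$. For $i<r$, apply (a) and then Lemma~\ref{lem:absorb} with $j=i+1$ and a set $A$ attaining $\gamma_{i+1}$. While at least $KG_i$ vertices remain, an $i$-free cycle covers at least $\gamma_i$ of them. The fewer than $KG_i$ vertices left at the end take $O(1)$ cycles, by (b) and \eqref{eq:gaps}. Hence
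\[
k_i\le\gamma_{i+1}/\gamma_i+O(1)\qquad(1\le i\le r).
\]
The product of the $r$ ratios $\gamma_{i+1}/\gamma_i$ is $n/\gamma_1\le n$, so one of them is at most $n^{1/r}$. \qed

\appendix

\section{The case \texorpdfstring{$q=2$}{q = 2}}\label{app:two}

We return to the notation of Section~\ref{sec:min}, with $q=2$. Let $B$ be the set of vertices of $X$ with at most one red neighbor in $Y$.

\begin{lemma}\label{lem:pairs}
There is a red cycle of length at least $2w-1$. Every red cycle $R$ satisfies
\begin{equation}\label{eq:R}
|V(R)|\le|B\setminus V(R)|+2,
\end{equation}
and equality implies $n=2p+1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:succ}(iv), any two vertices of $Y$ have at least $w-1$ common red neighbors in $X$. If all pairs have at least $w$, we can fill all slots of a cyclic order of $Y$ with single vertices. Otherwise some pair has $|U_y\cup U_{y'}|>\ell-w\ge\ell/2$, and $yy'$ is red by Lemma~\ref{lem:succ}(i). We then use this edge for one slot and fill the other $w-1$ slots with single vertices. In both cases we get a red cycle $R_0$ through $Y$ of length at least $2w-1\ge3$.

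Every vertex outside $V(R_0)\cup B$ has two red neighbors on $R_0$. So all vertices outside $B$ lie in a $2$-connected red subgraph, and any two of them lie on a red cycle.

Given $R$, put $b=|B\setminus V(R)|$. Cover $K_n$ by $R$, by $b$ singletons, and by cycles that take the remaining vertices two at a time. This uses at most $1+\ceil{(n-|V(R)|+b)/2}$ red cycles, and that number must exceed $p$. Thus $|V(R)|\le b+n-2p+1$, and both assertions follow from $n\le2p+1$.
\end{proof}

\begin{proposition}\label{prop:two}
No minimum counterexample has $q=2$.
\end{proposition}

\begin{proof}
\emph{Case $w\ge3$.}
Lemma~\ref{lem:pairs} gives $|B|\ge2w-3\ge3$. Any two vertices of $B$ have a common blue neighbor in $Y$. By Lemma~\ref{lem:succ}, $B^+$ is therefore a red clique, and each vertex of $Y$ has at most one blue neighbor in $B^+$. For $x\in B$, the at least $w-1$ blue neighbors of $x$ in $Y$ are red to $x^+$. Hence the blue edges between $B^+$ and $Y$ form a matching.

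Three vertices of $B^+$ and three vertices of $Y$ thus span an alternating red $6$-cycle. Let $a\in B^+$ be on it. If $|B|>3$, replace $a$ by a red path that starts at $a$ and runs through the unused vertices of $B^+$. Its other end is red to at least one of the two cycle neighbors of $a$, so it can be attached. We obtain a red cycle of length $|B|+3$, contrary to \eqref{eq:R}.

\smallskip
From now on $w=2$. Write $v=y_1$ and $y=y_2$. The edge $vy$ is red, since $Y$ is not covered by one blue cycle, and $d(v)\le1$ by Lemma~\ref{lem:low}. Also $B=U_v\cup U_y$, so $|B|\le\mu+1$.

\smallskip
\noindent\emph{Case $w=2$ and $\mu=\ell/2$.}
Here $\mu\ge2$ and $X=U_y\cup U_y^+$. A red $y$--$v$ path with interior $U_y^+$, closed by $vy$, has $\mu+2$ vertices and misses at most $\mu$ vertices of $B$. Equality in \eqref{eq:R} would make $n$ odd, but $n=2\mu+2$.

\smallskip
\noindent\emph{Case $w=2$ and $2\le\mu<\ell/2$.}
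By \eqref{eq:R}, no red cycle has length $\mu+4$. So Lemma~\ref{lem:surplus}, with $v'=v$ and $b=\mu$, gives a red $y$--$v$ path $P$ with $\mu+1$ inner vertices. Closing $P$ by $vy$ gives a cycle of length $\mu+3$. By Lemma~\ref{lem:pairs}, $|B\setminus V(P)|=\mu+1$ and $n$ is odd. Then $\ell=n-2$ is odd, so $X$ has a vertex outside the $2\mu+2$ vertices of $X$ in $B\cup V(P)$. This vertex is red to $v$ and $y$, and it closes $P$ into a cycle of length $\mu+4$, a contradiction.

\smallskip
\noindent\emph{Case $w=2$ and $\mu\le1$.}
Now $|B|\le2$ and $\ell\ge4$, so there is a red $4$-cycle through $v$ and $y$. By Lemma~\ref{lem:pairs}, $|B|=2$ and $n=2p+1$. Thus $\ell\ge5$, and $U_v$ and $U_y$ are distinct singletons.

Suppose that $X$ contains a red edge. It can be labeled $xx'$ so that $vx$ and $x'y$ are red. Any vertex of $X\setminus(B\cup\{x,x'\})$ then completes a red $5$-cycle, contrary to \eqref{eq:R}. Hence $X$ is a blue clique and the blue graph is $H_{2p+1}$. The coloring is $(p,2)$-exceptional, so it is not a counterexample.
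\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} S.~Bessy and S.~Thomass\'e, Partitioning a graph into a cycle and an anticycle, a proof of Lehel's conjecture, \emph{J. Combin. Theory Ser. B} 100 (2010), 176--180.

\bibitem{CC} Chen and Chen, preprint on the Erd\H{o}s--Gy\'arf\'as path-cover conjecture for all orders, 2026; cited as reported in~\cite{LTY}.

\bibitem{EGal} P.~Erd\H{o}s and T.~Gallai, On maximal paths and circuits of graphs, \emph{Acta Math. Acad. Sci. Hungar.} 10 (1959), 337--356.

\bibitem{EG} P.~Erd\H{o}s and A.~Gy\'arf\'as, Vertex covering with monochromatic paths, \emph{Math. Pannon.} 6 (1995), 7--10.

\bibitem{EGP} P.~Erd\H{o}s, A.~Gy\'arf\'as, and L.~Pyber, Vertex coverings by monochromatic cycles and trees, \emph{J. Combin. Theory Ser. B} 51 (1991), 90--95.

\bibitem{EM} M.~Eugster and F.~Mousset, Vertex covering with monochromatic pieces of few colours, \emph{Electron. J. Combin.} 25 (2018); arXiv:1711.01557.

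\bibitem{FLS} R.~J.~Faudree, L.~Lesniak, and I.~Schiermeyer, On the circumference of a graph and its complement, \emph{Discrete Math.} 309 (2009), 5891--5893.

\bibitem{GG} L.~Gerencs\'er and A.~Gy\'arf\'as, On Ramsey-type problems, \emph{Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.} 10 (1967), 167--170.

\bibitem{LTY} X.-C.~Liu, J.~Teodomiro, and X.~Yang, Sharp same-color cycle covers in two-colored complete graphs, arXiv:2608.27331, 2026.

\bibitem{MM} J.~Moon and L.~Moser, On Hamiltonian bipartite graphs, \emph{Israel J. Math.} 1 (1963), 163--165.

\bibitem{PVW} A.~Pokrovskiy, L.~Versteegen, and E.~Williams, A proof of a conjecture of Erd\H{o}s and Gy\'arf\'as on monochromatic path covers, arXiv:2409.03623.

\bibitem{Posa} L.~P\'osa, On the circuits of finite graphs, \emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} 8 (1963), 355--361.

\end{thebibliography}

\end{document}
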